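\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{label=\rm{(\roman*)}, ref=(\roman*)}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\IMG}{IMG}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\xx}{\mathbf{x}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newtheorem*{introMain}{Theorem \ref{thm:Main}}
\newtheorem*{introRabbit}{Theorem \ref{thm:Rabbit}}

\title[On non-uniform growth in iterated monodromy groups]{On non-uniform exponential growth in iterated monodromy groups of quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

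\begin{document}

\begin{abstract}
We prove that if the critical point of a quadratic polynomial is periodic of period at least three, then its iterated monodromy group has generating sets with growth rates arbitrarily close to $1$. As an application, we show that the iterated monodromy group of the Douady rabbit has non-uniform exponential growth. The same holds at the centre of every satellite component of the Mandelbrot set of period at least three.
\end{abstract}

\maketitle

\section{Introduction}

In 1981, Gromov \cite{Gromov81} asked whether a finitely generated group of exponential growth must have \emph{uniform} exponential growth, that is, whether its growth rate stays bounded away from $1$ as the generating set varies. The answer is positive for hyperbolic groups \cite{Koubi98}, for linear groups in characteristic zero \cite{EskinMozesOh05} and for elementary amenable groups \cite{Osin04}. Wilson \cite{Wilson04} showed that it is negative in general, using groups acting on rooted trees. Further counterexamples were constructed by Bartholdi \cite{Bartholdi03}, Brieussel \cite{Brieussel09}, and Bartholdi and Erschler \cite{BartholdiErschler15}, among others.

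Groups acting on rooted trees also arise in complex dynamics, where every post-critically finite rational map $f$ has an iterated monodromy group $\IMG(f)$ (see \cite{Nekrashevych05}). Their growth is already varied for quadratic polynomials. Grigorchuk and \.{Z}uk \cite{GrigorchukZuk02} found a free subsemigroup in the Basilica group $\IMG(z^2-1)$, and their argument extends to other polynomials with touching Fatou components, such as the Douady rabbit (see \cite{Nekrashevych11}). Other examples of exponential growth are due to Hlushchanka and Meyer \cite{HlushchankaMeyer18}. On the other hand, Bux and P\'{e}rez \cite{BuxPerez06} proved that $\IMG(z^2+i)$ has intermediate growth.

These two subjects were brought together by Nekrashevych \cite{Nekrashevych10}, who obtained a group of non-uniform exponential growth as a limit of marked copies of $\IMG(z^2+i)$. As far as we know, however, Gromov's question has remained open for the iterated monodromy groups of rational maps themselves. In this article, we answer it in the negative. Our main result shows that uniform exponential growth fails at the centre of every hyperbolic component of the Mandelbrot set, with at most one exception.

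\begin{introMain}
Let $f(z)=z^2+c$ be such that $0$ is periodic of exact period $n\geq 3$. Then, for every $\lambda>1$, the group $\IMG(f)$ has a generating set, made of one conjugate of each of its $n$ standard generators, whose growth rate is less than $\lambda$. The same holds for every Bartholdi--Nekrashevych group $\K(v)$ with $|v|\geq 2$.
\end{introMain}

Many of these groups contain free subsemigroups, which gives the following.

\begin{introRabbit}
If $c$ is the centre of a satellite component of the Mandelbrot set of period at least $3$, then $\IMG(z^2+c)$ has non-uniform exponential growth. In particular, this is the case for the Douady rabbit.
\end{introRabbit}

These groups are torsion-free, amenable and contracting, and the rabbit group is generated by an automaton with four states over two letters.

The proof of Theorem \ref{thm:Main} has two parts. We show that, on any finite number of levels, the wreath recursion of the group can be replaced by a fixed model recursion through a change of generators. The idea of changing the position of a section from level to level comes from Nekrashevych \cite{Nekrashevych07,Nekrashevych10}. We also show that following the model recursion for sufficiently many levels forces the growth rate to be close to $1$, whatever happens further down. As in the work of Grigorchuk \cite{Grigorchuk84} and of Bux and P\'{e}rez, we separate the words that simplify under the recursion from those that do not. Here, the generators have infinite order and word length need not decrease at all. We count syllables instead, and we prove that when their number barely decreases, almost all of their exponents obey a linear recurrence modulo a large power of $2$.

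The bound on the period in Theorem \ref{thm:Main} is sharp: in the Basilica group, every generating set made of conjugates of the standard generators has growth rate at least $2$ (Proposition \ref{prop:Basilica}). We do not settle whether the Basilica group has uniform exponential growth over all generating sets, and we do not treat strictly preperiodic critical points.

Section \ref{section:Preliminaries} contains the definitions and the facts that we quote. Theorem \ref{thm:Main} is proved in Section \ref{section:SmallGrowth}. In Section \ref{section:Rabbit}, we deduce Theorem \ref{thm:Rabbit} and discuss the Basilica group.

\section{Preliminaries}\label{section:Preliminaries}

All actions are on the right, and we write $g^h=h^{-1}gh$.

\subsection{Growth rates}

\begin{defn}
Let $G$ be a group with a finite generating set or tuple $S$, and let $\gamma(N)$ be the number of elements of $G$ that are products of at most $N$ elements of $S$ and their inverses. The \emph{growth rate} of $G$ with respect to $S$ is
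\[\omega(G,S)=\lim_{N\to\infty}\gamma(N)^{1/N}.\]
The group $G$ has \emph{exponential growth} if $\omega(G,S)>1$, a condition that does not depend on $S$. This growth is \emph{uniform} if $\inf_S\omega(G,S)>1$, and \emph{non-uniform} otherwise.
\end{defn}

If $\pi\colon G\to Q$ is a surjective homomorphism, then $\omega(Q,\pi(S))\leq\omega(G,S)$. We will also use the standard estimate
\begin{equation}\label{eq:Binomial}
\sum_{0\leq i\leq\theta M}\binom{M}{i}\leq 2^{H(\theta)M}\qquad (0<\theta\leq 1/2),
\end{equation}
where $H(\theta)=-\theta\log_2\theta-(1-\theta)\log_2(1-\theta)$ tends to $0$ with $\theta$.

\subsection{Wreath recursions}

Let $X=\{0,1\}$, let $\sigma$ be the transposition of $X$, and let $C_2=\langle\sigma\rangle$. For a group $G$, the elements of $G\wr C_2$ are written $(g_0,g_1)\sigma^{k}$, with $\sigma(g_0,g_1)=(g_1,g_0)\sigma$.

A \emph{wreath recursion} on $G$ is a homomorphism $\psi\colon G\to G\wr C_2$. If $\psi(g)=(g_0,g_1)\sigma^k$, we call $g|_y=g_y$ the \emph{section} of $g$ at $y\in X$, and we let $g$ act on $X$ as $\sigma^k$. The rules
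\[(yu)^g=y^g\,u^{g|_y},\qquad g|_{yu}=(g|_y)|_u\]
extend the action and the sections to the rooted tree $X^*$ of finite words. We have $(gh)|_u=g|_u\,h|_{u^g}$ for all $u\in X^*$.

For the group $\Aut(X^*)$ of all automorphisms of this tree, the natural wreath recursion is an isomorphism, and we simply write $g=(g_0,g_1)\sigma^k$. We denote by $\St(\ell)$ the pointwise stabiliser of $X^\ell$ in $\Aut(X^*)$.

\subsection{The groups \texorpdfstring{$\K(v)$}{K(v)}}

\begin{defn}
Let $n\geq 2$ and $v=v_1\dots v_{n-1}\in X^{n-1}$. The group $\K(v)\leq\Aut(X^*)$ is generated by the \emph{standard generators} $a_1,\dots,a_n$, which are defined by
\[a_1=(1,a_n)\sigma,\qquad
a_{i+1}=\begin{cases}(a_i,1)&\text{if }v_i=0,\\ (1,a_i)&\text{if }v_i=1\end{cases}\qquad(1\leq i<n).\]
\end{defn}

These groups were introduced by Bartholdi and Nekrashevych. We need the following facts about them.

\begin{thm}[\cite{BartholdiNekrashevych08}, Sections 3 and 5]\label{thm:Facts}
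Let $v\in X^{n-1}$.
\begin{enumerate}
\item\label{item:IMG} If $0$ has exact period $n$ under $f(z)=z^2+c$ and the kneading sequence of $f$ is $(v*)^\infty$, then $\IMG(f)\cong\K(v)$.
\item\label{item:Abelianisation} The abelianisation of $\K(v)$ is free abelian on the images of $a_1,\dots,a_n$.
\item\label{item:Complement} Exchanging the letters $0$ and $1$ throughout $v$ gives an isomorphic group.
\end{enumerate}
\end{thm}

We identify $\IMG(f)$ with $\K(v)$ by \ref{item:IMG}. The Basilica group is then $\K(0)$, and the rabbit group is $\K(00)$. The groups $\K(v)$ are also torsion-free and contracting \cite{BartholdiNekrashevych08}, and amenable \cite{BartholdiKaimanovichNekrashevych10}, but our proofs do not use this.

\section{Generating sets of small growth rate}\label{section:SmallGrowth}

Throughout this section, we fix $n\geq 3$. We first construct groups $\Phi_\ell$ whose growth rates tend to $1$ (Theorem \ref{thm:Model}). We then show that each of them maps onto every $\K(v)$ with $v\in X^{n-1}$ (Proposition \ref{prop:Quotient}).

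\subsection{The model recursion}

Let $A$ be the free abelian group on $x_2,\dots,x_n$, and let
\[\Phi=\langle x_1\rangle * A\cong\ZZ*\ZZ^{n-1}.\]
We define a wreath recursion $\psi$ on $\Phi$ by
\begin{equation}\label{eq:Model}
\psi(x_1)=(1,x_n)\sigma,\qquad \psi(x_2)=(1,x_1),\qquad \psi(x_{i+1})=(x_i,1)\quad(2\leq i<n).
\end{equation}
This is a homomorphism because the images of $x_2,\dots,x_n$ commute. Note that for all $k\in\ZZ$,
\begin{equation}\label{eq:Powers}
\psi(x_1^k)=\big(x_n^{\lfloor k/2\rfloor},x_n^{\lceil k/2\rceil}\big)\sigma^k.
\end{equation}

\begin{notation}
Let $R_0=\{1\}$ and $R_{\ell+1}=\psi^{-1}(R_\ell\times R_\ell)$. These form an increasing sequence of normal subgroups of $\Phi$. We set $\Phi_\ell=\Phi/R_\ell$, and we write $\xx$ for the tuple $(x_1,\dots,x_n)$ and for its image in $\Phi_\ell$.
\end{notation}

The subgroup $R_\ell$ consists of the elements that fix $X^\ell$ pointwise and have trivial sections there. Hence, the image of $g\in\Phi$ in $\Phi_\ell$ is determined by the permutation that $g$ induces on $X^\ell$ and by the sections $g|_u$ for $u\in X^\ell$.

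\subsection{Expressions and their descendants}

For $e=(e_1,\dots,e_n)\in\ZZ^n$, let us write $[e]=x_1^{e_1}\cdots x_n^{e_n}\in\Phi$.

\begin{defn}
An \emph{expression} is a non-empty finite sequence $E=(e(1),\dots,e(r))$ of vectors in $\ZZ^n$. It \emph{represents} the element $[E]=[e(1)]\cdots[e(r)]$, and its \emph{norm} is $\|E\|=\sum_{s,j}|e_j(s)|$. Its terms, each considered together with its position, are called \emph{blocks}. A block $e$ is \emph{null} if $e_2=0$, and \emph{defective} if it is null or $e_1$ is even.
\end{defn}

Let us compute the section of $[E]$ at $y\in X$. Define $y_0,\dots,y_r\in X$ by $y_0=y$ and $y_s\equiv y_{s-1}+e_1(s)\pmod 2$. By \eqref{eq:Model} and \eqref{eq:Powers},
\begin{equation}\label{eq:Section}
[E]|_y=x_n^{h_1}w_1\,x_n^{h_2}w_2\cdots x_n^{h_r}w_r,
\end{equation}
where
\[h_s=\begin{cases}\lfloor e_1(s)/2\rfloor&\text{if }y_{s-1}=0,\\ \lceil e_1(s)/2\rceil&\text{if }y_{s-1}=1,\end{cases}
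\qquad
w_s=\begin{cases}x_2^{e_3(s)}\cdots x_{n-1}^{e_n(s)}&\text{if }y_s=0,\\ x_1^{e_2(s)}&\text{if }y_s=1.\end{cases}\]
We cut the product \eqref{eq:Section} immediately before each factor $w_s$ that is a non-zero power of $x_1$. The initial piece, which may be empty, lies in $A$. Every other piece is a power of $x_1$ followed by an element of $A$. Each piece therefore equals $[e']$ for a unique $e'\in\ZZ^n$, and these vectors form an expression $E_y$ representing $[E]|_y$. We always keep the initial piece, and we never merge two pieces.

For a given $s$, we have $y_s=1$ for exactly one choice of $y$. Thus, each non-null block of $E$ starts exactly one block of $E_0$ or $E_1$, which we call its \emph{successor}. This gives a bijection from the non-null blocks of $E$ to the non-initial blocks of $E_0$ and $E_1$.

Iterating, we obtain for each $u\in X^*$ an expression $E_u$ representing $[E]|_u$. The $2^\ell$ expressions $E_u$ with $u\in X^\ell$ are the \emph{descendants of $E$ at depth $\ell$}. The only descendant at depth $0$ is $E$ itself.

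\begin{lemma}\label{lemma:Local}
Let $E$ be an expression with $r$ blocks, of which $z$ are null.
\begin{enumerate}
\item\label{item:Count} The expressions $E_0$ and $E_1$ have $r-z+2$ blocks in total, and $\|E_0\|+\|E_1\|\leq\|E\|$.
\item\label{item:Even} If $e,f$ are consecutive non-null blocks of $E$ and $f_1$ is even, then the successor of $e$ is null.
\item\label{item:Odd} If $e,f,g$ are consecutive non-defective blocks of $E$, then the successor of $e$ is
\[\Big(e_2,\;f_3,\dots,f_n,\;\frac{f_1+g_1}{2}\Big),\]
and it is immediately followed, in the same expression, by the successor of $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
The number of blocks is given by the bijection above. In the two products \eqref{eq:Section} taken together, each $e_j(s)$ with $j\geq2$ is used once as an exponent, and each $e_1(s)$ is split into two halves. Since $|\lfloor k/2\rfloor|+|\lceil k/2\rceil|=|k|$, the bound on the norms follows from the triangle inequality.

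For the other two statements, let $s$ be the position of $e$, and choose $y$ such that $y_s=1$. In \ref{item:Even}, we have $y_{s+1}=1$, so there are cuts before both $w_s$ and $w_{s+1}$. The piece between them is $x_1^{e_2}x_n^{f_1/2}$. As $n\geq3$, its exponent of $x_2$ is zero.

In \ref{item:Odd}, we have $y_{s+1}=0$ and $y_{s+2}=1$, so the cuts before $w_s$ and $w_{s+2}$ are consecutive. The piece between them is
\[x_1^{e_2}\;x_n^{\lceil f_1/2\rceil}\;x_2^{f_3}\cdots x_{n-1}^{f_n}\;x_n^{\lfloor g_1/2\rfloor}.\]
Since $f_1$ and $g_1$ are odd, we have $\lceil f_1/2\rceil+\lfloor g_1/2\rfloor=(f_1+g_1)/2$.
\end{proof}

The first two parts of this lemma imply that defective blocks cannot be frequent at many different depths.

\begin{lemma}\label{lemma:FewDefects}
Let $L\geq1$ and $N\geq 2^{L+4}$, and let $E$ be an expression with at most $N$ blocks. Let $r_\ell$ be the total number of blocks, and $d_\ell$ the total number of defective blocks, in the descendants of $E$ at depth $\ell$. Then, $r_\ell\leq 2N$ for all $\ell\leq L$, and
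\[d_0+d_1+\dots+d_{L-1}\leq 4N.\]
\end{lemma}
\begin{proof}
Let $z_\ell$ be the total number of null blocks at depth $\ell$. Lemma \ref{lemma:Local}\ref{item:Count} gives $r_{\ell+1}=r_\ell-z_\ell+2^{\ell+1}$. It follows that $r_\ell\leq N+2^{\ell+1}\leq2N$ for $\ell\leq L$ and, since $r_{L+1}\geq0$, that
\[z_0+\dots+z_L\leq N+2^{L+2}.\]

Consider a defective block that is not null. Either it is the first block of its expression, or it follows a null block, or it follows a non-null block. In the last case, the block that it follows has a null successor, by Lemma \ref{lemma:Local}\ref{item:Even}. Therefore,
\[d_\ell\leq z_\ell+2^\ell+z_\ell+z_{\ell+1}.\]
Summing over $\ell<L$, we get at most $3(N+2^{L+2})+2^L\leq 4N$.
\end{proof}

\subsection{A recurrence for the exponents}

We now show that if the descendants of an expression have few defective blocks, then most of its exponents can be computed from the preceding ones. In this subsection, we fix an integer $J\geq1$ and set $D=nJ$.

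Let $\tau$ be the shift operator on functions $\phi\colon\ZZ\to\QQ$, given by $(\tau\phi)(s)=\phi(s+1)$. To a function $e\colon\ZZ\to\QQ^n$, we associate functions $e^{(t)}\colon\ZZ\to\QQ^n$ by setting $e^{(0)}=e$ and
\begin{equation}\label{eq:Linear}
\begin{aligned}
e^{(t+1)}_1&=e^{(t)}_2,\\
e^{(t+1)}_j&=\tau^{2^t}e^{(t)}_{j+1}\qquad(2\leq j<n),\\
e^{(t+1)}_n&=\tfrac12\big(\tau^{2^t}+\tau^{2^{t+1}}\big)e^{(t)}_1.
\end{aligned}
\end{equation}
In other words, $e^{(t+1)}(s)$ is given by the formula of Lemma \ref{lemma:Local}\ref{item:Odd}, applied to the vectors $e^{(t)}(s)$, $e^{(t)}(s+2^t)$ and $e^{(t)}(s+2^{t+1})$.

The rules \eqref{eq:Linear} permute the coordinates cyclically, so in $D$ steps each coordinate returns to its place after passing through the last rule exactly $J$ times. Hence,
\begin{equation}\label{eq:Polynomials}
e^{(D)}_j=2^{-J}P_j(\tau)\,e_j\qquad(1\leq j\leq n),
\end{equation}
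where $P_j$ is a \emph{monic} polynomial with integer coefficients that does not depend on $e$. Its degree $p_j$ is at most $2+4+\dots+2^D<2^{D+1}$.

\begin{defn}
Let $E=(e(1),\dots,e(r))$ be an expression, and set $e(s)=0$ for $s\notin\{1,\dots,r\}$. An \emph{entry} of $E$ is a pair $(s,j)$ with $1\leq s\leq r$ and $1\leq j\leq n$, and its \emph{value} is $e_j(s)$. The entry is \emph{regular} if
\[|e_j(s)|<2^{J-1}\qquad\text{and}\qquad\big(P_j(\tau)e_j\big)(s-p_j)\equiv0\pmod{2^J},\]
and it is \emph{exceptional} otherwise.
\end{defn}

\begin{lemma}\label{lemma:Determined}
An expression is determined by its number of blocks, its set of exceptional entries and the values of these entries.
\end{lemma}
\begin{proof}
We recover $e(s)$ by induction on $s$. Suppose that $(s,j)$ is regular. As $P_j$ is monic of degree $p_j$, the congruence determines $e_j(s)$ modulo $2^J$ from the values $e_j(s')$ with $s'<s$. The inequality $|e_j(s)|<2^{J-1}$ then determines $e_j(s)$.
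\end{proof}

\begin{lemma}\label{lemma:FewExceptional}
Let $E$ be an expression whose descendants at depths $0,\dots,D-1$ have $d$ defective blocks in total. Then, the number of exceptional entries of $E$ is at most
\[n3^D(d+4)+2^{1-J}\|E\|.\]
\end{lemma}
\begin{proof}
Let $E=(e(1),\dots,e(r))$. For $0\leq t\leq D$, we construct a set $I_t\subseteq\{1,\dots,r\}$ and an injective map $B_t$ from $I_t$ to the set of blocks of the descendants of $E$ at depth $t$, such that:
\begin{enumerate}[label=(\alph*), ref=(\alph*)]
\item\label{item:Value} the block $B_t(s)$ is equal, as a vector, to $e^{(t)}(s)$;
\item\label{item:Adjacent} if $s$ and $s+2^t$ are in $I_t$, then $B_t(s+2^t)$ immediately follows $B_t(s)$ in the same descendant.
\end{enumerate}

We take $I_0=\{1,\dots,r\}$, with $B_0(s)$ the $s$\textsuperscript{th} block of $E$. Given $I_t$ and $B_t$, let $I_{t+1}$ be the set of all $s$ such that $s$, $s+2^t$ and $s+2^{t+1}$ belong to $I_t$ and have non-defective images under $B_t$. For such an $s$, let $B_{t+1}(s)$ be the successor of $B_t(s)$. This map is injective. By \ref{item:Adjacent}, the blocks $B_t(s)$, $B_t(s+2^t)$ and $B_t(s+2^{t+1})$ are consecutive, so Lemma \ref{lemma:Local}\ref{item:Odd} applies to them. It shows that $B_{t+1}(s)$ equals $e^{(t+1)}(s)$ and is followed by the successor of $B_t(s+2^{t+1})$. Thus, \ref{item:Value} and \ref{item:Adjacent} hold for $t+1$.

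Let $c_t=r-|I_t|$, and let $d_t$ be the number of defective blocks at depth $t$. As $B_t$ is injective, at most $c_t+d_t$ elements of $\{1,\dots,r\}$ are outside $I_t$ or have a defective image. Each of them excludes at most three values of $s$ from $I_{t+1}$. The only other excluded values are those with $s+2^{t+1}>r$. Hence,
\[c_{t+1}\leq3(c_t+d_t)+2^{t+1}.\]
Since $c_0=0$, we obtain
\[c_D\leq\sum_{t=0}^{D-1}3^{D-1-t}\big(3d_t+2^{t+1}\big)\leq3^D(d+2).\]

Blocks are integer vectors. Therefore, by \ref{item:Value} and \eqref{eq:Polynomials}, an entry $(s,j)$ satisfies the congruence required for regularity whenever $s-p_j\in I_D$. For a given $j$, this leaves out at most
\[p_j+c_D\leq 2^{D+1}+3^D(d+2)\leq3^D(d+4)\]
values of $s$. Finally, at most $2^{1-J}\|E\|$ entries satisfy $|e_j(s)|\geq2^{J-1}$.
\end{proof}

We can now bound the growth of the groups $\Phi_L$.

\begin{thm}\label{thm:Model}
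We have $\lim_{L\to\infty}\omega(\Phi_L,\xx)=1$.
\end{thm}
\begin{proof}
Let $0<\varepsilon<1/4$. Choose $J$ such that $2^{1-J}\leq\varepsilon$, and let $D=nJ$. Then, choose an integer $q\geq1$ such that $4n3^D/q\leq\varepsilon$, and let $L=qD$. Let $N$ be any integer satisfying
\[N\geq2^{L+4}\qquad\text{and}\qquad 4n3^D2^L\leq\varepsilon N.\]

Let $g\in\Phi$ be an element of length at most $N$. Using one block for each letter of a shortest word, or a single zero block if $g=1$, we represent $g$ by an expression $E$ with at most $N$ blocks and with $\|E\|\leq N$. We divide $\{0,\dots,L-1\}$ into $q$ intervals of length $D$. By Lemma \ref{lemma:FewDefects}, and in its notation, there exists $\ell\in\{0,D,\dots,(q-1)D\}$ such that
\[d_\ell+\dots+d_{\ell+D-1}\leq4N/q.\]

Consider the expressions $E_u$ for $u\in X^\ell$. Together, they have at most $2N$ blocks, and hence at most $2nN$ entries. The sum of their norms is at most $N$, by Lemma \ref{lemma:Local}\ref{item:Count}. Applying Lemma \ref{lemma:FewExceptional} to each of them, we see that their total number of exceptional entries is at most
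\[n3^D\big(4N/q+4\cdot2^\ell\big)+2^{1-J}N\leq3\varepsilon N.\]

Since $R_\ell\leq R_L$, Lemma \ref{lemma:Determined} shows that the image of $g$ in $\Phi_L$ is determined by the following data.
\begin{enumerate}[label=(\arabic*)]
\item The integer $\ell$, the permutation of $X^\ell$ induced by $g$, and the number of blocks of each $E_u$. There are at most $q\,(2^L)!\,(2N)^{2^L}$ possibilities.
\item The positions of the exceptional entries in the list of all entries of the $E_u$. By \eqref{eq:Binomial} and the inequality $3\varepsilon N\leq\varepsilon\cdot2nN$, there are at most $2^{2nH(\varepsilon)N}$ possibilities.
\item The values of these entries. After padding with zeros, they form a sequence of $m=\lfloor3\varepsilon N\rfloor$ integers whose absolute values have sum at most $N$. By \eqref{eq:Binomial}, the number of such sequences is at most
\[2^m\binom{N+m}{m}\leq2^m\binom{2N}{m}\leq2^{(3\varepsilon+2H(2\varepsilon))N}.\]
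\end{enumerate}
As $L$ is fixed, the first of these bounds is polynomial in $N$. Letting $N$ tend to infinity, we get
\[\log_2\omega(\Phi_L,\xx)\leq2nH(\varepsilon)+3\varepsilon+2H(2\varepsilon).\]
The right-hand side tends to $0$ with $\varepsilon$. Since $\Phi_{L+1}$ is a quotient of $\Phi_L$, the sequence $\omega(\Phi_L,\xx)$ is non-increasing, and the result follows.
\end{proof}

\subsection{Changing the generators of \texorpdfstring{$\K(v)$}{K(v)}}

Let us now fix $v\in X^{n-1}$ and write $G=\K(v)$.

\begin{defn}
A tuple $\bb=(b_1,\dots,b_n)$ of elements of $G$ is \emph{peripheral} if it generates $G$ and each $b_i$ is conjugate to $a_i$ in $G$. It is \emph{normalised} if, in addition, $b_n=a_n$.
\end{defn}

Every peripheral tuple can be normalised by an inner automorphism of $G$. The next lemma says that if we substitute a normalised tuple into the model recursion \eqref{eq:Model}, we obtain the group $G$ again.

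\begin{lemma}\label{lemma:Twist}
Let $\bb$ be a normalised peripheral tuple. Then, the automorphisms
\[b'_1=(1,b_n)\sigma,\qquad b'_2=(1,b_1),\qquad b'_{i+1}=(b_i,1)\quad(2\leq i<n)\]
belong to $G$ and form a peripheral tuple $\bb'$.
\end{lemma}
\begin{proof}
More generally, let $\Gamma\leq\Aut(X^*)$ be generated by $a_1$ and elements $c_2,\dots,c_n$, where each $c_{i+1}$ is either $(b_i,1)$ or $(1,b_i)$. For every $h\in\Aut(X^*)$, we have
\[a_1^{-1}(h,1)a_1=(1,h).\]
Thus, $\Gamma$ contains both $(b_i,1)$ and $(1,b_i)$ for all $i<n$. It also contains $a_1^2=(b_n,b_n)$. As $\bb$ generates $G$, it follows that for each $g\in G$, the group $\Gamma$ contains an element of the form $(g,g')$. Conjugating by these elements and by $a_1$, we see that for every conjugate $h$ of $a_i$ in $G$, with $i<n$, the elements $(h,1)$ and $(1,h)$ lie in $\Gamma$ and are conjugate to $c_{i+1}$ in $\Gamma$.

Consequently, $\Gamma=\langle a_1,M\times M\rangle$, where $M$ is the normal closure of $\{a_1,\dots,a_{n-1}\}$ in $G$. This group depends neither on $\bb$ nor on the choice of the $c_{i+1}$. Taking $b_i=a_i$ and $c_{i+1}=a_{i+1}$ shows that it is $G$. Since $b'_1=a_1$, taking $c_{i+1}=b'_{i+1}$ now shows that $\bb'$ generates $G$ and that $b'_{i+1}$ is conjugate to $a_{i+1}$ in $G$.
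\end{proof}

\begin{prop}\label{prop:Quotient}
For every $L\geq0$, there is a surjective homomorphism $\Phi_L\to G$ that sends $\xx$ to a peripheral tuple.
\end{prop}
\begin{proof}
Let $\bb^{(0)}=(a_1,\dots,a_n)$. We define peripheral tuples $\bb^{(k)}$ by induction: to obtain $\bb^{(k+1)}$, we normalise $\bb^{(k)}$ by an inner automorphism $\iota_k$ and apply Lemma \ref{lemma:Twist}.

We claim that $b^{(k)}_i$ and $b^{(k)}_j$ commute whenever $2\leq i<j\leq n$ and $i\leq k+1$. This is vacuous for $k=0$. Let $k\geq1$. If $i=2$, the two elements are of the form $(1,h)$ and $(h',1)$, so they commute. If $i\geq3$, they are
\[\big(\iota_{k-1}(b^{(k-1)}_{i-1}),1\big)\qquad\text{and}\qquad\big(\iota_{k-1}(b^{(k-1)}_{j-1}),1\big),\]
and they commute by induction on $k$.

It follows that for every $k\geq n-1$, there is a surjective homomorphism $\pi_k\colon\Phi\to G$ sending $\xx$ to $\bb^{(k)}$. Moreover, if $\psi(g)=(g_0,g_1)\sigma^{\delta}$, then
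\[\pi_{k+1}(g)=\big(\iota_k(\pi_k(g_0)),\,\iota_k(\pi_k(g_1))\big)\sigma^{\delta}.\]
Indeed, both sides define homomorphisms from $\Phi$ to $\Aut(X^*)$, and they agree on $\xx$ by \eqref{eq:Model} and the definition of $\bb^{(k+1)}$. Hence, $R_\ell\leq\ker\pi_k$ implies $R_{\ell+1}\leq\ker\pi_{k+1}$. Since $R_0$ is trivial, we conclude that $R_L\leq\ker\pi_{n-1+L}$, so $\pi_{n-1+L}$ factors through $\Phi_L$.
\end{proof}

\begin{thm}\label{thm:Main}
Let $f(z)=z^2+c$ be such that $0$ is periodic of exact period $n\geq 3$. Then, for every $\lambda>1$, the group $\IMG(f)$ has a generating set, made of one conjugate of each of its $n$ standard generators, whose growth rate is less than $\lambda$. The same holds for every Bartholdi--Nekrashevych group $\K(v)$ with $|v|\geq 2$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:Facts}\ref{item:IMG}, it is enough to treat $G=\K(v)$. Theorem \ref{thm:Model} provides $L$ such that $\omega(\Phi_L,\xx)<\lambda$. Proposition \ref{prop:Quotient} then provides a peripheral tuple $\bb$ with $\omega(G,\bb)\leq\omega(\Phi_L,\xx)$.
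\end{proof}

\section{Growth of the rabbit group and of other satellites}\label{section:Rabbit}

To obtain non-uniform exponential growth from Theorem \ref{thm:Main}, we need groups $\K(v)$ that grow exponentially.

\subsection{Free subsemigroups}

\begin{defn}
Let $n\geq2$. A word $v\in X^{n-1}$ is of \emph{satellite type} if there is a divisor $m<n$ of $n$ such that $v_i=v_j$ whenever $1\leq i,j<n$ and $i\equiv j\pmod m$.
\end{defn}

Recall that a hyperbolic component of the Mandelbrot set of period $n$ is a \emph{satellite} if it bifurcates from a component of smaller period $m$. In that case, $m$ divides $n$, and the kneading sequence of the centre is $(v*)^\infty$ with $v$ of satellite type for this $m$ (see \cite{LauSchleicher94}). For the rabbit, we have $n=3$ and $m=1$.

The exponential growth in the following proposition is known (see \cite{Nekrashevych11}). We give a short proof, which follows the argument of Grigorchuk and \.{Z}uk \cite{GrigorchukZuk02}.

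\begin{prop}\label{prop:Free}
If $v$ is of satellite type, then $\K(v)$ contains a free subsemigroup of rank two. In $\K(0)$, such a subsemigroup is freely generated by $a_1$ and $a_2$.
\end{prop}
\begin{proof}
Let $m$ be as in the definition. By Theorem \ref{thm:Facts}\ref{item:Complement}, we may assume that $v_m=0$. We read indices modulo $n$, and we show that each pair $\{a_i,a_{i+m}\}$ freely generates a free semigroup.

Suppose not. Among all these pairs, choose two distinct positive words $w,w'$ in one pair that represent the same element, with $w$ as short as possible. By Theorem \ref{thm:Facts}\ref{item:Abelianisation}, each letter occurs equally often in $w$ and $w'$. In particular, both letters occur in both words.

If $a_1$ is not in the pair, then $v_{i-1}=v_{i-1+m}$, so the two letters have their non-trivial sections at the same vertex. Taking sections there lowers all the indices by one and gives another relation of the same length. Repeating this, we may assume that the pair is $\{a_1,a_j\}$ with $j\equiv1\pm m\pmod n$. Then, $v_{j-1}=v_m=0$, so $a_j=(a_{j-1},1)$.

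Write $w=a_j^{k_0}a_1a_j^{k_1}\cdots a_1a_j^{k_r}$, with $r\geq1$ and $k_0,\dots,k_r\geq0$. Computed letter by letter, the sections of $w$ are the finite words
\[w|_0=a_{j-1}^{k_0}\,a_n\,a_{j-1}^{k_2}\,a_n\,a_{j-1}^{k_4}\cdots,\qquad w|_1=a_n\,a_{j-1}^{k_1}\,a_n\,a_{j-1}^{k_3}\cdots.\]
These are positive words in the pair $\{a_n,a_{j-1}\}$. Their lengths add up to that of $w$, and together they determine $w$. The same is true for $w'$. Hence, for some $y\in X$, the words $w|_y$ and $w'|_y$ are distinct, although they represent the same element. By minimality, they are as long as $w$, so the other sections of $w$ and $w'$ are empty. As $w|_1$ is not empty, both $w|_0$ and $w'|_0$ must be empty. This forces $w$ and $w'$ to be of the form $a_1a_j^k$. Having the same length, they are equal, a contradiction.
\end{proof}

\begin{thm}\label{thm:Rabbit}
If $c$ is the centre of a satellite component of the Mandelbrot set of period at least $3$, then $\IMG(z^2+c)$ has non-uniform exponential growth. In particular, this is the case for the Douady rabbit.
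\end{thm}
\begin{proof}
The group is isomorphic to $\K(v)$ for a word $v$ of satellite type with $|v|\geq2$. It has exponential growth by Proposition \ref{prop:Free}, and the infimum of its growth rates is $1$ by Theorem \ref{thm:Main}.
\end{proof}

\subsection{The Basilica group}

We used the assumption $n\geq3$ in Lemma \ref{lemma:Local}. We finish by showing that Theorem \ref{thm:Main} is false for $n=2$. The proof is a level-by-level conjugation of the kind used by Pink \cite{Pink13} for the closures of the groups $\K(v)$.

\begin{prop}\label{prop:Basilica}
Let $a_1=(1,a_2)\sigma$ and $a_2=(a_1,1)$ be the standard generators of the Basilica group $\K(0)$. If $S$ is a finite generating set of $\K(0)$ consisting of conjugates of $a_1$ and $a_2$, then $\omega(\K(0),S)\geq2$.
\end{prop}
\begin{proof}
We first prove the following by induction on $\ell$: if $b_1$ and $b_2$ are conjugate in $\Aut(X^*)$ to $a_1$ and $a_2$ respectively, then there exists $t\in\Aut(X^*)$ such that $b_1^t\equiv a_1$ and $b_2^t\equiv a_2$ modulo $\St(\ell)$. This is trivial for $\ell=0$.

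Assume that it holds for $\ell$. After conjugating both elements, we may suppose that $b_1=a_1$. The element $b_2$ is then $(h,1)$ or $(1,h)$, with $h$ conjugate to $a_1$. Since $a_1(1,h)a_1^{-1}=(h,1)$, we may also suppose that $b_2=(h,1)$. The induction hypothesis, applied to $h$ and $a_2$, gives $t$ such that $h^t\equiv a_1$ and $a_2^t\equiv a_2$ modulo $\St(\ell)$. Conjugation by $(t,t)$ sends $b_1$ to $(1,a_2^t)\sigma$ and $b_2$ to $(h^t,1)$. These are congruent to $a_1$ and $a_2$ modulo $\St(\ell+1)$, which completes the induction.

As the subgroups $\St(\ell)$ intersect trivially, any such $b_1$ and $b_2$ satisfy exactly the same relations as $a_1$ and $a_2$. By Proposition \ref{prop:Free}, they freely generate a free semigroup. By Theorem \ref{thm:Facts}\ref{item:Abelianisation}, the set $S$ contains a conjugate of each of $a_1$ and $a_2$, so its ball of radius $N$ has at least $2^N$ elements.
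\end{proof}

\end{document}
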